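# Size estimates for nanoplates with optimal regularity and optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the area of an unknown inclusion in a strain-gradient plate from one boundary measurement. The known upper bounds require an isotropic $C^{1,1}$ bending tensor and an isotropic $C^{2,1}$ strain-gradient tensor. We prove them for an arbitrary bounded measurable elliptic bending tensor and an isotropic $C^{1,1/2}$ strain-gradient tensor. The exponent $1/2$ is optimal: below it, an open inclusion can be invisible. We also show that the Hölder exponent in the size estimate has the exact order $1/F$, where $F$ is the frequency of the load. Finally, we obtain an estimate with no assumption on the shape or position of the inclusion.

## 1. Introduction

### Setting

We use the model of Morassi, Rosset, Sincich and Vessella [1], with their length scale $r_0=1$. Let $\Omega\subset\mathbb R^2$ be a bounded domain whose boundary is $C^{3,1}$ with constants $1,M_0$, and let $|\Omega|\le M_1$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$. For a set $E$, put $E_s=\{x\in E:\operatorname{dist}(x,\partial E)>s\}$. Repeated indices are summed.

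Let $\mathbb P$ and $\mathbb Q$ be measurable fields of self-adjoint operators on symmetric tensors of order 2 and 3 respectively, with
$$\Lambda^{-1}\le \mathbb P,\mathbb Q\le\Lambda .$$
Our $\mathbb P$ is the tensor $\mathbb P+\mathbb P^h$ of [1]. A *load* is a nonzero functional
$$L(f)=-\int_{\partial\Omega}g_0f+g_1f_{,n}+g_2f_{,nn},\qquad g_j\in H^{j-3/2}(\partial\Omega),$$
that vanishes on affine functions. Its frequency is
$$F=\frac{N_1}{N_0},\qquad N_1=\sum_j\|g_j\|_{H^{j-3/2}},\qquad N_0=\sum_j\|g_j\|_{H^{j-5/2}} .$$
We define the boundary norms by Fourier series in arclength, so that $F\ge1$.

The reference deflection $u_0\in H^3(\Omega)$, unique up to affine functions, solves
$$\int_\Omega \mathbb P\nabla^2u_0\cdot\nabla^2f+\mathbb Q\nabla^3u_0\cdot\nabla^3f=L(f)\qquad\text{for all }f\in H^3(\Omega).\tag{1}$$
An inclusion is a measurable set $D\subset\Omega$ on which $\mathbb P,\mathbb Q$ are replaced by measurable self-adjoint tensors $\widetilde{\mathbb P},\widetilde{\mathbb Q}$. As in [1], it is either stiffer or softer than the background. That is, one of the conditions
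$$(1+\Lambda^{-1})\mathbb K\le\widetilde{\mathbb K}\le\Lambda\mathbb K,\qquad\qquad \Lambda^{-1}\mathbb K\le\widetilde{\mathbb K}\le(1-\Lambda^{-1})\mathbb K$$
holds for both $\mathbb K=\mathbb P$ and $\mathbb K=\mathbb Q$. Let $u_D$ be the resulting deflection under the same load, and put
$$W_0=L(u_0),\qquad W=L(u_D),\qquad \delta=\frac{|W-W_0|}{W_0}.$$

In Sections 1–7, positive constants $C,c,\gamma$ depend only on $\Lambda,M_0,M_1$. Any further dependence is shown by a subscript.

We use two facts from [1, Lemmas 4.1 and 6.2], the second combined with Poincaré's inequality. Both are proved there for bounded measurable tensors, without isotropy:
$$c|W-W_0|\le\int_D|\nabla^2u_0|^2+|\nabla^3u_0|^2\le C|W-W_0|,\qquad N_0\le CW_0^{1/2}.\tag{2}$$
In particular $\delta\le C$.

### Previously known results

Size estimates go back to work on the conductivity equation, including Kang–Seo–Sheen [5] and Alessandrini–Rosset–Seo [6]. For nanoplates, the best result known to me is [1, Theorems 3.4–3.6]. For isotropic $\mathbb P\in C^{1,1}$ and isotropic $\mathbb Q\in C^{2,1}$, it gives:

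- $|D|\ge c_s\delta$ if $D\subset\Omega_s$ (this bound does not need isotropy);
- $|D|\le C_{s,F}\,\delta$ if $D$ is *fat*, meaning $|D_s|\ge|D|/2$;
- $|D|\le C_{s,F}\,\delta^{1/p}$ if $D\subset\Omega_s$, with an unspecified $p=p(s,F)$.

These constants also depend on the stated norms of the tensors. The upper bounds rest on the unique continuation theorem of [2]. The later papers [3] and [4], the second from December 2026, assume isotropy and at least the same regularity.

### New results

Our only further hypothesis is
$$\mathbb QT\cdot T=a\,T_{ijk}T_{ijk}+b\,T_{ijj}T_{ikk},\qquad \|a\|_{C^{1,1/2}(\overline\Omega)}+\|b\|_{C^{0,1}(\overline\Omega)}\le\Lambda.\tag{H}$$
The isotropic tensor of [1] has this form, with $a=5b_1$ and $b=b_0-3b_1$. **No regularity or isotropy is required of $\mathbb P$.** For the constitutive law of [1], it therefore suffices that the shear modulus is $C^{1,1/2}$ and the other Lamé modulus is bounded and measurable.

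**Theorem 1.** *Assume (H). For every load, every measurable $D\subset\Omega$ and every $0<s\le1$, the following hold.*

1. *We have*
$$|D\cap\Omega_s|\le C\,\delta^{\,s^\gamma/(CF)}.$$
*In particular, if $D\subset\Omega_s$, then $|D|\le C\delta^{1/p}$ with $p=Cs^{-\gamma}F$ and with $C$ independent of the load.*
2. *If $\delta=0$, then $|D|=0$. If $0<\delta<1$, then*
$$|D|\le C\Big(\frac{F}{\log(1/\delta)}\Big)^{1/(1+\gamma)}.$$
3. *If $|D_s|\ge|D|/2$, then $|D|\le e^{C_sF}\delta$.*
4. *If $D\subset\Omega_s$, then $|D|\ge c_s\delta$.*

The Hölder exponent of $\nabla a$ in (H) cannot be lowered.

**Theorem 2.** *Let $\mathbb P_0,\mathbb Q_0$ be constant, isotropic and positive definite, and let $m\in\mathbb N$. There are a function $\mu\in\bigcap_{\alpha<1/2}C^{1,\alpha}(\mathbb R^2)$, a tensor $\mathbb P\in C^m(\mathbb R^2)$ and a $C^\infty$ load on the unit disc such that, for $\mathbb Q=\mu\mathbb Q_0$, the solution $u_0$ vanishes in the upper half-disc. Consequently $u_D=u_0$ and $\delta=0$ for every inclusion $D$ in the upper half-disc. The norms $\|\mu-1\|_{C^1}$ and $\|\mathbb P-\mathbb P_0\|_{C^m}$ can be made arbitrarily small.*

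The tensor $\mathbb P$ in this example is anisotropic, as Theorem 1 allows. I do not claim that the threshold is optimal when $\mathbb P$ is also required to be isotropic.

The form of the estimates is also sharp.

**Proposition 3.** *Even for constant isotropic tensors in the disc, $p$ in part 1 must grow linearly in $F$, and the constant in part 3 must grow exponentially in $F$. The bound in part 2 cannot be replaced by $o\big((\log(1/\delta))^{-4}\big)$, even for a fixed smooth load.*

### Method

We treat the operator as a perturbed product of three Laplacians and use Carleman estimates with convexified weights, in the tradition of [7, 8, 9]. One term is critical. We control it by mollifying $\nabla a$ at the local wavelength of the weight, and this produces the threshold $C^{1,1/2}$. Mollifying coefficients at a frequency-dependent scale is an idea from [10].

The linear dependence on $F$ comes from a weight adapted to the boundary layer of width $1/F$, together with a version of the subdivision argument of Logunov and Malinnikova [11]. The counterexample glues modes of increasing frequency, as in Pliś [12] and Meshkov [13]. Here each transition is driven by a resonant oscillation of the scalar $\mu$.

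## 2. Factorization and local regularity

Subscripts on $u,w,a,\chi$ denote derivatives. Put
$$(\mathcal Mu)_{ij}=\partial_k(\mathbb Q\nabla^3u)_{ijk}-(\mathbb P\nabla^2u)_{ij},\qquad \mathcal Lu=\partial_{ij}(\mathcal Mu)_{ij}.$$
A *solution* is a function $u\in H^3_{\rm loc}$ with $\mathcal Lu=0$. Affine functions and $u_0$ are solutions.

Let $\sigma=a+b$. Testing (H) on $e_1^{\otimes3}$ gives $\sigma\ge\Lambda^{-1}$. For $u\in H^4_{\rm loc}$ set
$$w=\Delta u,\qquad v=\operatorname{div}(\sigma\nabla w).$$
Since $\partial_k(au_{ijk})=a_ku_{ijk}+\partial_j(aw_i)-a_jw_i$, we have
$$\mathcal Lu=\Delta v+\partial_{ij}\big(a_ku_{ijk}-a_jw_i-(\mathbb P\nabla^2u)_{ij}\big).\tag{3}$$

**Lemma 4.** *If $u$ is a solution in a ball $B_{2r}\subset\Omega$ with $r\le1$, then*
$$\sum_{l=0}^4r^l\|\nabla^lu\|_{L^2(B_r)}\le C\|u\|_{L^2(B_{2r})},\tag{4}$$
$$\|\nabla^2u\|_{L^\infty(B_r)}+r\|\nabla^3u\|_{L^\infty(B_r)}\le Cr^{-1}\|\nabla^2u\|_{L^2(B_{2r})}.\tag{5}$$

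*Proof.* Rescale to $r=1$. This multiplies $\mathbb P$ by $r^2$, which is harmless because we use only its boundedness.

For a cutoff $\eta$ in $B_2$ let $I_l=\|\eta^l\nabla^lu\|_{L^2(B_2)}$. Testing the equation with $\eta^6u$ gives $I_3\le C(I_0+I_1+I_2)$. Integration by parts gives $I_l^2\le CI_{l-1}(I_l+I_{l+1})$ for $l=1,2$. Hence $I_3\le CI_0$.

The tensor $\mathbb Q$ is Lipschitz and $\partial_{ij}(\mathbb P\nabla^2u)_{ij}\in H^{-2}_{\rm loc}$. The usual difference quotient argument therefore gives the interior $H^4$ bound, with no difference quotient falling on $\mathbb P$. This proves (4).

By Sobolev embedding, the bracket in (3) lies in $L^4_{\rm loc}$. Calderón–Zygmund estimates give $v\in L^4_{\rm loc}$. Thus $\Delta^2u=(v-\nabla\sigma\cdot\nabla w)/\sigma\in L^4_{\rm loc}$, and so $u\in W^{4,4}_{\rm loc}\subset C^3$. Each step comes with a bound by $C\|u\|_{L^2(B_2)}$. Subtracting an affine function and using Poincaré's inequality gives (5). ∎

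## 3. A Carleman estimate

Let $U\subset\Omega$ be open, and let $\phi,\kappa,\omega\in C^2(U)$. We call this triple *$\varepsilon$-admissible* if
$$1\le\kappa\le\omega\le\varepsilon\kappa^2,\tag{6}$$
and if each function $\psi=\phi+j\log\kappa+i\log\omega$, with $j\in\{0,1,2,3\}$ and $i\in\{-1,0,1\}$, satisfies
$$\Delta\psi\ge\kappa^2/12,\qquad \omega/4\le|\nabla\psi|\le2\omega.\tag{7}$$
These conditions imply $\kappa\ge1/\varepsilon$, $|\nabla\log\kappa|\le4\omega$ and $|\nabla(1/\omega)|\le4$. Write
$$\|f\|=\|e^\phi f\|_{L^2(U)},\qquad U'=\{x\in U:B(x,1/\omega(x))\subset U\}.$$

**Lemma 5.** *Let the triple be admissible.*

*(a) If $f\in H^2$ has compact support in $U$, and $m=\kappa^j\omega^i$ with $j\in\{0,1,2\}$ and $i\in\{-1,0\}$, then*
$$\|m\kappa\omega f\|+\|m\kappa\nabla f\|+\|m\kappa\omega^{-1}\nabla^2f\|\le C\|m\Delta f\|.\tag{8}$$
*Moreover, $\|\kappa^3\omega^2f\|\le C\|\kappa^3\omega\nabla f\|$.*

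*(b) If $v,G,H,J\in L^2$ have compact support in $U'$ and $\Delta v=\partial_{ij}G_{ij}+\partial_iH_i+J$, then*
$$\|\kappa v\|\le C\big(\|\omega G\|+\|H\|+\|\omega^{-1}J\|\big).\tag{9}$$

*Proof.* (a) The operator $T=e^\psi\bar\partial e^{-\psi}$ satisfies $[T^*,T]=\frac12\Delta\psi$. Applying this to $e^\psi\partial f$, with $f$ real, gives the classical inequality
$$\int e^{2\psi}|\Delta f|^2\ge2\int e^{2\psi}\Delta\psi\,|\nabla f|^2.$$
With $\psi=\phi+\log m$, it bounds the middle term of (8).

Next, integration by parts gives
$$\int e^{2\psi}|\nabla f|^2=\int|\nabla(e^\psi f)|^2+\int(|\nabla\psi|^2+\Delta\psi)e^{2\psi}f^2.$$
The choice $\psi=\phi+\log(m\kappa)$ bounds the first term of (8). The choice $\psi=\phi+\log(\kappa^3\omega)$ gives the last assertion of (a).

Finally, the function $\zeta=e^\phi m\kappa/\omega$ satisfies $|\nabla\zeta|\le C\omega\zeta$. Integrate the identity
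$$|\nabla^2f|^2-(\Delta f)^2=\operatorname{div}(\nabla^2f\,\nabla f-\Delta f\,\nabla f)$$
against $\zeta^2$. This gives $\|\zeta\nabla^2f\|_{L^2}\le C\|\zeta\Delta f\|_{L^2}+C\|\zeta\omega\nabla f\|_{L^2}$. Since $\kappa\le\omega$, the third term of (8) is bounded too.

(b) Put $g=e^{2\phi}\kappa^2v$. By (8) with $m=\omega^{-1}$,
$$\Big|\int fg\Big|\le C\|\kappa v\|\,\|\omega^{-1}\Delta f\|\qquad\text{for } f\in C_c^\infty(U).$$
By the Hahn–Banach theorem there is $z$ with $\Delta z=g$ in $U$ and $\|e^{-\phi}\omega z\|_{L^2(U)}\le C\|\kappa v\|$. We also have $\|e^{-\phi}\omega^{-1}g\|_{L^2(U)}\le\|\kappa v\|$.

For $x\in U'$, each of $\omega,\kappa,e^\phi$ varies by a bounded factor on $B(x,1/(8\omega(x)))$. Choose a family of these balls with bounded overlap whose concentric halves cover $U'$. Summing the interior estimates for $\Delta$ over this family gives
$$\|e^{-\phi}\nabla z\|_{L^2(U')}+\|e^{-\phi}\omega^{-1}\nabla^2z\|_{L^2(U')}\le C\|\kappa v\|.$$
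Now (9) follows from
$$\|\kappa v\|^2=\int v\Delta z=\int G\cdot\nabla^2z-H\cdot\nabla z+Jz.\qquad∎$$

**Proposition 6.** *There is $\varepsilon_0=\varepsilon_0(\Lambda)\in(0,1)$ such that the following holds for every $\varepsilon_0$-admissible triple. Suppose that $u\in H^4$ and $G,H,J\in L^2$ have compact support in $U'$, and that $\mathcal Lu=\partial_{ij}G_{ij}+\partial_iH_i+J$. Then*
$$\sum_{l=0}^3\|\kappa^3\omega^{2-l}\nabla^lu\|\le C\big(\|\omega G\|+\|H\|+\|\omega^{-1}J\|\big).$$

*Proof.* Let
$$Y=\sum_{l=0}^3\|\kappa^3\omega^{2-l}\nabla^lu\|+\|\kappa^2\nabla w\|+\|\kappa^2\omega^{-1}\nabla^2w\|.$$
Apply Lemma 5(a) to $f=u_k$ with $m=\kappa^2$, and to $f=w$ with $m=\kappa$. Use its last assertion for the term $l=0$. Since $\sigma\Delta w=v-\nabla\sigma\cdot\nabla w$, we obtain
$$Y\le C\|\kappa\Delta w\|\le C\|\kappa v\|+C\varepsilon_0Y.\tag{10}$$

Extend $\nabla a$ to a bounded $C^{0,1/2}$ vector field $g$ on $\mathbb R^2$. Its mollification $g_t$ at scale $t$ satisfies $|g_t-g|\le Ct^{1/2}$ and $|\nabla_{x,t}g_t|\le Ct^{-1/2}$. Put $\beta(x)=g_{1/\omega(x)}(x)$. Since $|\nabla(1/\omega)|\le4$,
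$$|\beta|\le C,\qquad|\beta-\nabla a|\le C\omega^{-1/2},\qquad|\nabla\beta|\le C\omega^{1/2}.$$
By (3) and the identity $\partial_ju_{ijk}=w_{ik}$,
$$\Delta v=\mathcal Lu+\partial_{ij}G'_{ij}+\partial_iH'_i,$$
where
$$G'_{ij}=(\beta^k-a_k)u_{ijk}+a_jw_i+(\mathbb P\nabla^2u)_{ij},\qquad H'_i=-(\partial_j\beta^k)u_{ijk}-\beta^kw_{ik}.$$
Hence
$$\omega|G'|+|H'|\le C\big(\omega^{1/2}|\nabla^3u|+\omega|\nabla w|+\omega|\nabla^2u|+|\nabla^2w|\big).$$
By (6), the four weights on the right satisfy
$$\omega^{1/2}\le\varepsilon_0^{3/2}\kappa^3\omega^{-1},\qquad\omega\le\varepsilon_0\kappa^2,\qquad\omega\le\varepsilon_0\kappa^3,\qquad1\le\varepsilon_0\kappa^2\omega^{-1}.$$
Thus $\|\omega G'\|+\|H'\|\le C\varepsilon_0Y$. Insert (9) into (10) and take $\varepsilon_0$ small. ∎

**Corollary 7.** *Let the triple be $\varepsilon_0$-admissible and let $u$ be a solution. Let $\chi$ be smooth, with compact support in $U'$ and $|\nabla^l\chi|\le C\omega^l$ for $l\le4$. Then*
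$$\|\kappa^3\omega^2\chi u\|+\|\kappa^3\nabla^2(\chi u)\|\le C\sum_{l=0}^4\|\mathbf 1_{\operatorname{supp}\nabla\chi}\,\omega^{5-l}\nabla^lu\|.\tag{11}$$

*Proof.* The operator $\mathcal M$ has order four and bounded coefficients, and
$$\mathcal L(\chi u)=\partial_{ij}([\mathcal M,\chi]u)_{ij}+2\partial_i\big(\chi_j(\mathcal Mu)_{ij}\big)-\chi_{ij}(\mathcal Mu)_{ij}.$$
Apply Proposition 6. ∎

## 4. The doubling inequality

For a solution $u$ in $\Omega$, put $M(x,r)=\sup_{B(x,r)}|\nabla^2u|$.

**Proposition 8.** *Suppose that $B(x,R)\Subset\Omega$, $R\le\varepsilon_0$ and $M(x,R/16)>0$. Then for $0<r\le R/32$ we have $M(x,r)>0$ and*
$$\log\frac{M(x,2r)}{M(x,r)}\le C_0\Big(1+\log\frac{M(x,R)}{M(x,R/16)}\Big).\tag{12}$$

*Proof.* Take $x=0$ and write $M(t)=M(0,t)$. We prove the statement with $2r,2R$ in place of $r,R$. Subtract from $u$ its affine Taylor polynomial at $0$. Then $|u|\le t^2M(t)$ on $B_t$, and (4) gives
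$$\sum_{l=0}^4t^l\|\nabla^lu\|_{L^2(B_t)}\le Ct^3M(2t)\qquad(t\le R).\tag{13}$$

On $U=\{r/4<|y|<2R\}$, with $t=|y|$ and $\tau\ge22$, set
$$\theta=\frac tR+\frac rt,\qquad\phi=\tau\Big(-\log t+\frac\theta{12}\Big),\qquad\kappa^2=\frac{\tau\theta}{t^2},\qquad\omega=\frac\tau t.$$
Since $|t\theta'|\le\theta\le6$, we have
$$-\tfrac32\tau\le t\phi'\le-\tfrac12\tau.\tag{14}$$
Also $\Delta\phi=\kappa^2/12$. The function $\log\omega$ is harmonic. The function $\log\kappa$ is subharmonic, because $\log\theta$ is convex in $\log t$. Moreover,
$$3|\nabla\log\kappa|+|\nabla\log\omega|\le\frac{11}{2t}\le\frac\omega4,\qquad\kappa\le\omega\le R\kappa^2.$$
So the triple is $\varepsilon_0$-admissible.

Apply (11) with $\chi=1$ on $\{r\le t\le R/2\}$ and $\operatorname{supp}\chi\subset\{r/2\le t\le R\}$. By (13), the right side is at most $C\tau^5(I+O)$, where
$$I=r^{-2}e^{\phi(r/2)}M(2r),\qquad O=R^{-2}e^{\phi(R/2)}M(2R).$$
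Let $g(t)=\theta(t)^{3/2}t^{-2}e^{\phi(2t)}$, which is decreasing. For $2r\le|y|\le R/8$, estimate (5) on $B(y,|y|/2)$ shows that the left side of (11) is at least $c\,g(|y|)\,|\nabla^2u(y)|$. We also have $g(2r)M(2r)\le CI$. Therefore
$$g(t)M(t)\le C_1\tau^5(I+O)\qquad(2r\le t\le R/8).\tag{15}$$

By (14),
$$g(R/8)M(R/8)\ge c\,2^{\tau/2}\,\frac{M(R/8)}{M(2R)}\,O.$$
Choose $\tau=C\big(1+\log\frac{M(2R)}{M(R/8)}\big)$, with $C$ so large that the right side is at least $2C_1\tau^5O$. Then (15) with $t=R/8$ gives $O\le I$. In particular $M(2r)>0$.

Now take $t=4r$ in (15). By (14), $g(4r)\ge c\,2^{-6\tau}r^{-2}e^{\phi(r/2)}$. Hence $M(4r)\le e^{C\tau}M(2r)$, as required. ∎

## 5. From the load to the interior

Fix $R=R(\Lambda,M_0)\le\varepsilon_0$ so small that:

- normal coordinates are valid on $\{d<2R\}$;
- $d$ is $C^2$ there, with $R|\Delta d|\le1/4$;
- $\Omega'=\Omega_{R/4}$ is a connected Lipschitz domain with controlled constants.

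In Sections 5 and 7 we scale the load so that $W_0=1$, and we write $u=u_0$. We add an affine function so that $u$ and $\nabla u$ have mean zero on $\Omega'$. By Poincaré's inequality and (2),
$$\|u\|_{H^3(\Omega)}\le C,\qquad N_0\le C,\qquad N_1\le CF.$$

**Lemma 9.** *We have $\sup_{\Omega'}|\nabla^2u|\ge e^{-CF}$.*

*Proof.* **Step 1: $u$ does not concentrate in a layer of width $c/F$.** Interpolation gives $\|g_2\|_{L^2(\partial\Omega)}\le CF^{1/2}$. The trace inequality gives $\|\nabla^2u\|^2_{L^2(\partial\Omega)}\le C\|u\|_{H^2}\|u\|_{H^3}$. Hence
$$1=L(u)\le CF\|u\|_{H^2}+C\big(F\|u\|_{H^2}\big)^{1/2},$$
so $\|u\|_{H^2}\ge c/F$. Interpolation with $H^3$ gives $\|u\|_{H^2}\le C\|u\|_{L^2}^{1/3}$ and $\|u\|_{H^1}\le C\|u\|_{L^2}^{2/3}$. Therefore
$$\|u\|_{L^2(\Omega)}\ge cF^{-3},\qquad\|u\|_{H^1(\Omega)}\le CF\|u\|_{L^2(\Omega)}.\tag{16}$$
The trace inequality on the level curves of $d$ gives $\int_{\{d\le\rho\}}u^2\le C\rho\|u\|_{L^2}\|u\|_{H^1}$. For $\rho=c/F\le R/4$ with $c$ small, it follows that
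$$\|u\|_{L^2(\Omega)}\le2\|u\|_{L^2(\Omega_\rho)}.\tag{17}$$

**Step 2: crossing the layer.** For $\tau\ge100/R$, on $U=\{8/\tau<d<R\}$, set
$$\phi=\tau d+\frac{\tau d^2}{2R}-\log(\tau d),\qquad\kappa^2=\frac\tau R+\frac1{d^2},\qquad\omega=\tau.$$
Regard these as functions of $d$. Then $\phi''=\kappa^2$, the function $\log\kappa$ is convex, and $-1/d\le(\log\kappa)'\le0$. Each $\psi$ in (7) therefore satisfies $\tau/2\le\psi'\le2\tau$ and
$$\Delta\psi\ge\kappa^2-2\tau|\Delta d|\ge\kappa^2/2.$$
Also $\kappa\le\omega\le R\kappa^2$. So the triple is $\varepsilon_0$-admissible.

Let $\chi$ be the mollification, at radius $1/\tau$, of the indicator of $\{11/\tau<d<R/2+1/\tau\}$. Its gradient is supported in two layers:

- $\{10\le\tau d\le12\}$, where $\phi\le18$;
- $\{R/2\le d\le R/2+2/\tau\}$, where $\phi\le\tau$.

Divide (11) by $\tau^5$, and estimate its right side by (4) on balls of radius $1/\tau$ with bounded overlap. Since $(\kappa/\tau)^3e^\phi\ge(\tau d)^{-4}e^{\tau d}$, we get
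$$\big\|(\tau d)^{-4}e^{\tau d}u\big\|_{L^2(\{12/\tau<d<R/2\})}\le C\|u\|_{L^2(\Omega)}+Ce^\tau\|u\|_{L^2(\Omega')}.$$
Take $\tau=T/\rho$ with $T\ge25$. The function $t^{-4}e^t$ increases for $t\ge4$, so (17) gives
$$\|u\|_{L^2(\Omega)}\le CT^4e^{-T}\|u\|_{L^2(\Omega)}+Ce^\tau\|u\|_{L^2(\Omega')}.$$
Fix $T$ large, independently of $F$, and absorb the first term. By (16), $\|u\|_{L^2(\Omega')}\ge e^{-CF}$. Poincaré's inequality on $\Omega'$ finishes the proof. ∎

**Proposition 10.** *Let $0<s\le\varepsilon_0$ and $N=CFs^{-\gamma}$, with $C$ and $\gamma$ large enough. For every $x\in\Omega_{s/2}$,*
$$M(x,s/512)\ge e^{-N},\qquad M(x,2r)\le e^NM(x,r)\quad(0<r\le s/128).$$

*Proof.* Put $\varrho(x)=\min(d(x),\varepsilon_0)/64$. By (5), there is a constant $C_2\ge1$ with $\varrho(x)M(x,32\varrho(x))\le C_2$. Define
$$\ell(x)=1+\log\frac{C_2}{\varrho(x)M(x,\varrho(x))}\in[1,\infty].$$

Suppose that $|x-y|\le\varrho(x)/2$ and $\ell(y)<\infty$. Then $B(y,\varrho(y))\subset B(x,2\varrho(x))$, and so
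$$\log\frac{C_2}{\varrho(x)M(x,2\varrho(x))}\le\ell(y).$$
Apply (12) with outer radius $32\varrho(x)$ and $r=\varrho(x)$. It gives $\ell(x)\le C\ell(y)$.

By Lemma 9, some $x_*\in\Omega'$ has $\ell(x_*)\le CF$. Any $x\in\Omega$ can be joined to $x_*$ by at most $C\log(1/\varrho(x))$ steps of the above kind. Indeed, follow the inward normal until reaching $\Omega'$, and then take a bounded number of steps in $\Omega'$. Hence $\ell(x)\le CF\varrho(x)^{-\gamma_0}$ for some constant $\gamma_0$.

By (12) again, $M(x,2r)\le e^{C\ell(x)}M(x,r)$ for all $r\le\varrho(x)$. For $x\in\Omega_{s/2}$ we have $\varrho(x)\ge s/128$, which gives the second claim. For the first, start from $M(x,\varrho(x))\ge e^{-\ell(x)}$ and halve the radius at most $C\log(2/s)$ times. We may take $\gamma=\gamma_0+1$. ∎

## 6. Small values of the Hessian

The next lemma replaces the Muckenhoupt weight argument of [1] and preserves the linear dependence on $N$. For a closed square $Q$, let $M(Q)=\max_Q|\nabla^2u|$.

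**Lemma 11.** *Let $u$ be a solution and $N\ge1$. Let $Q_0$ be a closed square of side $l_0\le\varepsilon_0$, with $B(x,4l_0)\Subset\Omega$ for all $x\in Q_0$. Suppose that*
$$0<M(x,2r)\le e^NM(x,r)\qquad(x\in Q_0,\ 0<r\le2l_0).$$
*Then, for $0<\epsilon\le c/N$,*
$$\int_{Q_0}|\nabla^2u|^{-\epsilon}\le4|Q_0|\,M(Q_0)^{-\epsilon}.$$

*Proof.* For a square $Q\subset Q_0$ with side $l$ and centre $x_Q$, define
$$n(Q)=\sup\Big\{\log\frac{M(x,2r)}{M(x,r)}:x\in Q,\ 0<r\le2l\Big\}.$$
Divide $Q$ into $K^2$ equal *children*, where $K\ge1000$ is a constant to be fixed. Every child $q$ satisfies
$$n(q)\le n(Q),\qquad M(Q)\le e^{C_Kn(Q)}M(q).\tag{18}$$
The second inequality follows by repeated doubling at the centre of $q$. Call a square $Q$ *flat* if $|\nabla^2u|\ge M(Q)/2$ on $Q$. Put $n_0=4C_0$.

*Claim 1. If $n(Q)\ge n_0$, some child has $n(q)\le n(Q)/2$.*

Let $t=l/K$. The function $\log M(x_Q,\cdot)$ increases by at most $n(Q)$ on $[l/4,l/2]$. So it increases by at most $528\,n(Q)/K$ on some subinterval $[\rho,\rho+66t]$. Let $q$ be a child containing a maximum point of $|\nabla^2u|$ on $\overline{B(x_Q,\rho)}$. For $x\in q$,
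$$M(x,4t)\ge M(x_Q,\rho),\qquad M(x,64t)\le M(x_Q,\rho+66t).$$
By (12) with outer radius $64t$, we get $n(q)\le C_0(1+528\,n(Q)/K)$. This is at most $n(Q)/2$ if $K$ is large.

*Claim 2. If $n(Q)\le n_0$, some child is flat.*

By (5), $|\nabla^3u|\le Cl^{-1}M(x_Q,2l)\le Cl^{-1}e^{2n_0}M(Q)$ on $Q$. If $K$ is large, a child containing a maximum point of $|\nabla^2u|$ on $Q$ is therefore flat.

Fix $K$ so that both claims hold. Set $\nu(Q)=0$ if $Q$ is flat, and $\nu(Q)=\max(n(Q),n_0/2)$ otherwise. If $Q$ is not flat, all its children have $\nu(q)\le\nu(Q)$, and at least one has $\nu(q)\le\nu(Q)/2$. The average of $\nu(q)$ over the children is thus at most $(1-\eta)\nu(Q)$, where $\eta=1/(2K^2)$.

Let $A=2C_K/\eta$. Choose $c\le1$ so small that $A\epsilon\nu(Q_0)\le1$, and put
$$\Phi(Q)=M(Q)^{-\epsilon}\big(1+A\epsilon\nu(Q)\big).$$
If $Q$ is not flat and $\vartheta=A\epsilon\nu(Q)\le1$, then (18) gives
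$$\frac1{K^2}\sum_q\Phi(q)\le M(Q)^{-\epsilon}e^{\eta\vartheta/2}\big(1+(1-\eta)\vartheta\big)\le\Phi(Q).$$
The last step uses $\frac{1+(1-\eta)\vartheta}{1+\vartheta}\le1-\frac{\eta\vartheta}2$.

Starting from $Q_0$, repeatedly subdivide all squares that are not flat. Let $Q_k(x)$ be the square containing $x$ after $k$ rounds. Then
$$\int_{Q_0}M(Q_k(x))^{-\epsilon}\,dx\le|Q_0|\,\Phi(Q_0)\le2|Q_0|\,M(Q_0)^{-\epsilon}.$$
For almost every $x$, the squares $Q_k(x)$ either stop at a flat square or shrink to $x$. In both cases $\lim_kM(Q_k(x))\le2|\nabla^2u(x)|$. Fatou's lemma concludes the proof. ∎

## 7. Proof of Theorem 1

After changing constants, we may assume $s\le\varepsilon_0$ in parts 1, 3 and 4.

**Part 1.** Cover $\Omega_s$ by those squares of a grid of side $s/256$ that meet it. These squares lie in $\Omega_{s/2}$. Proposition 10 and Lemma 11, with $\epsilon=c/N$, give
$$\int_{\Omega_s}|\nabla^2u|^{-\epsilon}\le4e^{\epsilon N}|\Omega|\le C.$$
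By Hölder's inequality, (2), and the bound $\delta\le C$,
$$|D\cap\Omega_s|\le\Big(\int_D|\nabla^2u|^2\Big)^{\frac{\epsilon}{2+\epsilon}}\Big(\int_{\Omega_s}|\nabla^2u|^{-\epsilon}\Big)^{\frac2{2+\epsilon}}\le C\delta^{\epsilon/3}.$$
Since $\epsilon=cs^\gamma/F$, this proves part 1.

**Part 2.** If $\delta=0$, let $s\to0$ in part 1. Otherwise put $T=F^{-1}\log(1/\delta)$. If $T\le1$, the claim follows from $|D|\le M_1$. If $T>1$, take $s=T^{-1/(1+\gamma)}$. Then
$$|D|\le|\Omega\setminus\Omega_s|+Ce^{-cs^\gamma T}\le Cs+Ce^{-c/s}\le Cs.$$

**Part 3.** If $x\in D_s$, then $B(x,s)\subset D$. By (5) and Proposition 10, $\int_{B(x,s)}|\nabla^2u|^2\ge cs^2e^{-2N}$. Integrating over $x\in D_s$ and using Fubini's theorem gives
$$\int_D|\nabla^2u|^2\ge ce^{-2N}|D_s|\ge \tfrac c2e^{-2N}|D|.$$
Now apply (2).

**Part 4.** By (5), $|\nabla^2u|+|\nabla^3u|\le C_s$ on $\Omega_s$. Apply (2). ∎

## 8. Invisible inclusions below $C^{1,1/2}$

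In this section, constants may depend on $\mathbb P_0$, $\mathbb Q_0$ and $m$. Write
$$\mathcal A_\mu U=\operatorname{div}^3(\mu\,\mathbb Q_0\nabla^3U).$$
Let $a,b$ be the constant coefficients of $\mathbb Q_0$ in (H). By positivity, $a>0$ and $\sigma=a+b>0$. By isotropy, $\mathcal A_1=\sigma\Delta^3$ and $\operatorname{div}^2(\mathbb P_0\nabla^2U)=p_0\Delta^2U$ for a constant $p_0$.

We first construct one transition between two harmonic modes. We work on the strip $|Y|\le1/2$ and write $Z=X+iY$.

**Lemma 12.** *Let $h>0$ be small, with $1/h\in\mathbb Z+\frac12$, and let $h^{-1}\le k\le h^{-3}$. There are smooth real functions $U,\mu$ and a smooth self-adjoint tensor $\mathbb P'$ on the strip such that*
$$h^6\mathcal A_\mu U=k^{-2}h^4\operatorname{div}^2\big((\mathbb P_0+\mathbb P')\nabla^2U\big).\tag{19}$$
*They satisfy $\mu=1$ and $\mathbb P'=0$ for $|Y|\ge2/5$, and*
$$U=\operatorname{Re}e^{iZ/h}\quad(Y\le-2/5),\qquad U=\operatorname{Re}e^{i(1+h)Z/h}\quad(Y\ge2/5).$$
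*For every $l\ge0$, uniformly in $h$ and $k$,*
$$|(h\nabla)^lU|\le C_le^{-Y/h},\qquad|(h\nabla)^l(\mu-1)|\le C_lh^3,\qquad|(h\nabla)^l\mathbb P'|\le C_lhk^{-m}.\tag{20}$$

*Proof.* **Step 1: a first approximation.** Choose a smooth nondecreasing function $\chi(Y)$ that equals $0$ for $Y\le-2/5$, equals $\frac12+Y$ for $|Y|\le1/4$, and equals $1$ for $Y\ge2/5$. Put
$$A=1-\chi+\chi e^{iZ},\qquad\Sigma=\{1/4\le|Y|\le2/5\}.$$
Then $\bar\partial^2A=\frac14\chi''(1-e^{iZ})$ is supported in $\Sigma$. On $\Sigma$,
$$|A|\ge\min\big(\tfrac34e^{-2/5}-\tfrac14,\ \tfrac34-\tfrac14e^{2/5}\big)>\tfrac14.\tag{21}$$

Let $E_j=e^{(ijX-Y)/h}$. We use three classes of families of functions indexed by $(h,k)$.

- $\mathcal S$ consists of smooth complex functions that are supported in $\Sigma$ and $2\pi$-periodic in $X$, with every derivative bounded uniformly in $h,k$.
- $\mathcal O$ consists of sums $\sum_j\operatorname{Re}(E_jR_j)$ with $R_j\in\mathcal S$. Here $j$ ranges over a finite set of odd positive integers independent of $h,k$.
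- $\mathcal E$ consists of the functions $\operatorname{Re}(e^{2iX/h}q)$ with $q\in\mathcal S$.

The class $\mathcal O$ is preserved by $h\nabla$. It is also preserved by multiplication by elements of $\mathcal E$, since $E_{-1}=\overline{E_1}$. Define
$$\mathcal T(\mu,U)=h^6\mathcal A_\mu U-p_0k^{-2}h^4\Delta^2U,\qquad U_0=\operatorname{Re}(E_1A).$$
For any smooth $B$ we have $h^2\Delta(E_1B)=4hE_1(i+h\partial)\bar\partial B$. Since $\bar\partial^2A\in\mathcal S$ and $k^{-2}\le h^2$, it follows that $\mathcal T(1,U_0)\in h^3\mathcal O$.

**Step 2: corrections to any order.** We claim that for every $N\ge3$ there are $\mu\in1+h^3\mathcal E$ and $U\in U_0+h^3\mathcal O$ with $\mathcal T(\mu,U)\in h^N\mathcal O$. Step 1 gives the case $N=3$.

Suppose that $\mathcal T(\mu,U)=h^N\sum_j\operatorname{Re}(E_jR_j)$. Consider corrections
$$\mu'=h^N\operatorname{Re}(e^{2iX/h}q),\qquad V=h^N\sum_{j\ge3}\operatorname{Re}(E_jB_j),\qquad q,B_j\in\mathcal S.$$
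Modulo $h^{N+1}\mathcal O$,
$$\mathcal T(\mu+\mu',U+V)\equiv\mathcal T(\mu,U)+h^6\mathcal A_{\mu'}U_0+\sigma h^6\Delta^3V.$$

Let $\zeta_j=(ij,-1)$, so that $h\nabla E_j=\zeta_jE_j$. With the bilinear dot product,
$$\zeta_j\cdot\zeta_j=1-j^2,\qquad\zeta_1\cdot\bar\zeta_1=2,\qquad\zeta_1\cdot\zeta_3=-2.$$
The tensor $\zeta_1^{\otimes3}$ is trace-free, so $\mathbb Q_0\zeta_1^{\otimes3}=a\zeta_1^{\otimes3}$. Thus, modulo $h^{N+1}\mathcal O$,
$$\mu'\,\mathbb Q_0h^3\nabla^3U_0\equiv\tfrac a2h^N\operatorname{Re}\big(E_1\bar Aq\,\bar\zeta_1^{\otimes3}+E_3Aq\,\zeta_1^{\otimes3}\big).$$
It follows that
$$h^6\mathcal A_{\mu'}U_0\equiv4a\,h^N\operatorname{Re}(E_1\bar Aq-E_3Aq).$$
Similarly,
$$h^6\Delta^3V\equiv h^N\sum_{j\ge3}(1-j^2)^3\operatorname{Re}(E_jB_j).$$
The error of order $h^N$ therefore cancels if we take
$$q=-\frac{R_1}{4a\bar A},\qquad B_j=\frac{R_j-4aAq\,\mathbf 1_{\{j=3\}}}{\sigma(j^2-1)^3}.$$
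By (21), these functions, extended by zero off $\Sigma$, belong to $\mathcal S$. This proves the claim. Fix $N=3m+9$.

**Step 3: removing the remaining error.** Let $R=\sum_nr_n(Y)e^{inX}\in\mathcal S$ and let $j$ be odd. Since $j/h\in\mathbb Z+\frac12$, the multiplier $(j/h+n)^{-2}$ is bounded by $4$. Hence
$$R^\sharp=-\sum_n(j/h+n)^{-2}r_n(Y)e^{inX}$$
belongs to $\mathcal S$, and $\partial_X^2(E_jR^\sharp)=E_jR$. We can therefore write
$$\mathcal T(\mu,U)=h^2\partial_X^2\Gamma,\qquad\Gamma\in h^{N-2}\mathcal O.$$

Define the symmetric matrices
$$H=e^{Y/h}h^2\nabla^2U,\qquad G=k^2e^{Y/h}\,\Gamma\,e_1\otimes e_1.$$
We have $H=\operatorname{Re}(e^{iX/h}A\,\zeta_1\otimes\zeta_1)+O(h)$, and the leading term has norm $\sqrt2|A|$. So $|H|\ge1/4$ on $\Sigma$ for small $h$. Put
$$\mathbb P'=\frac{G\otimes H+H\otimes G}{|H|^2}-\frac{(G\cdot H)\,H\otimes H}{|H|^4}$$
on $\Sigma$, and $\mathbb P'=0$ elsewhere. This tensor is smooth, because $G$ is smooth and supported in $\Sigma$. It is self-adjoint and satisfies $\mathbb P'H=G$. Thus
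$$k^{-2}h^4\operatorname{div}^2(\mathbb P'\nabla^2U)=h^2\partial_X^2\Gamma=\mathcal T(\mu,U),$$
which is (19).

Finally, $|(h\nabla)^l\mathbb P'|\le C_lk^2h^{N-2}\le C_lhk^{-m}$, because $k\le h^{-3}$. The other assertions follow from the form of $\mu$ and $U$. ∎

**Proof of Theorem 2.** For $n\ge2$ let
$$\frac1{h_n}=\Big\lfloor\frac{n\log n}{2(1+\log n)}\Big\rfloor+\frac12,\qquad k_2=1,\qquad k_{n+1}=(1+h_n)k_n,\qquad\lambda_n=h_nk_n.$$
Then $h_n=\frac2n+\frac2{n\log n}+O(n^{-2})$. Consequently
$$k_n\asymp n^2\log^2n,\qquad\lambda_n\asymp n\log^2n.$$
The numbers $y_n=-\sum_{j\ge n}\lambda_j^{-1}$ are finite and increase to $0$. Lemma 12 applies to $(h_n,k_n)$ for all $n\ge n_*$, with $n_*$ large. Let $U_n,\mu_n,\mathbb P_n'$ be the resulting objects.

On the strip $y_n\le y\le y_{n+1}$, use the variables $X=\lambda_nx$ and $Y=\lambda_n(y-y_n)-\frac12$, and define
$$u=t_ne^{-1/(2h_n)}U_n,\qquad\mu=\mu_n,\qquad\mathbb P=\mathbb P_0+\mathbb P'_n.$$
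Here $t_{n_*}=1$ and $t_{n+1}=t_ne^{-1/h_n-1/2}$. Since $h_n\nabla_{X,Y}=k_n^{-1}\nabla_{x,y}$, equation (19) becomes
$$\operatorname{div}^3(\mu\,\mathbb Q_0\nabla^3u)=\operatorname{div}^2(\mathbb P\nabla^2u).\tag{22}$$
Near each line $y=y_n$, the definitions from the adjacent strips both reduce to
$$u=t_ne^{-k_n(y-y_n)}\cos k_nx,\qquad\mu=1,\qquad\mathbb P=\mathbb P_0.$$
Use these formulas, with $n=n_*$, for $y\le y_{n_*}$. For $y\ge0$ put $u=0$, $\mu=1$ and $\mathbb P=\mathbb P_0$.

By (20) and interpolation, on the $n$th strip we have
$$\|\mu-1\|_{C^{1,\alpha}}\le Ch_n^3k_n^{1+\alpha}\le Cn^{2\alpha-1}\log^3n,\qquad\|\mathbb P-\mathbb P_0\|_{C^m}\le Ch_n$$
for $0\le\alpha<1/2$. Both bounds tend to zero, and the perturbations are supported in the interiors of disjoint strips. Hence $\mu\in C^{1,\alpha}$ for all $\alpha<1/2$, and $\mathbb P\in C^m$. Taking $n_*$ large gives the asserted smallness, and with it positive definiteness.

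We have $t_n\le Ce^{-cn^2}$, while $k_n$ grows polynomially. By (20), all derivatives of $u$, of $\mu\mathbb Q_0\nabla^3u$ and of $\mathbb P\nabla^2u$ tend to zero uniformly as $y\uparrow0$. These three fields are therefore $C^\infty$ on $\mathbb R^2$, and (22) holds everywhere.

On the unit disc, define $L$ by (1) with $u_0=u$. Integrating by parts, first in the disc and then along the circle, shows that $L$ has the required form, with $g_j\in C^\infty$. It vanishes on affine functions. It is nonzero, because $L(u)>0$.

Since $u=0$ for $y\ge0$, changing the tensors there does not affect (1). So $u_D=u_0$ for every inclusion in the upper half-disc. ∎

## 9. Proof of Proposition 3

Let $\Omega$ be the unit disc, $\mathbb P=\mathbb Q=\mathrm{Id}$ and $\widetilde{\mathbb P}=\widetilde{\mathbb Q}=2\,\mathrm{Id}$. Any non-affine harmonic function $u_0\in C^\infty(\overline\Omega)$ defines a smooth load through (1).

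Take $u_0=\operatorname{Re}z^n$ with $n\ge3$. By rotation invariance, each $g_j$ is a combination of $\cos n\theta$ and $\sin n\theta$. Hence $F\asymp n$. For $l=2,3$, the function $|\nabla^lu_0|^2$ is a constant multiple of $|z|^{2n-2l}$. For $D=B(0,r)$, (2) therefore gives
$$\delta\le Cr^{2n-4},$$
with $C$ independent of $n$ and $r$.

Letting $r\to0$, any estimate $|D|\le C_F\,\delta^{1/p}$ requires $p\ge n-2\ge cF$. For the fixed fat inclusion $B(0,1/2)$, any estimate $|D|\le C_F\,\delta$ requires $C_F\ge c\,4^n$.

Finally, take $u_0=\operatorname{Re}\exp\big(-(1-z)^{-1/2}\big)$, with the principal branch. In the disc, $|\arg(1-z)^{-1/2}|<\pi/4$. So each derivative of $u_0$ is $O\big(\exp(-\frac12|1-z|^{-1/2})\big)$, and $u_0\in C^\infty(\overline\Omega)$. For $D=\Omega\cap B(1,r)$ we have $|D|\asymp r^2$ and, by (2), $0<\delta\le C\exp(-r^{-1/2})$. Thus $|D|\ge c\,(\log(1/\delta))^{-4}$ as $r\to0$. ∎
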